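\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3cm]{geometry}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\row}[1]{\lVert#1\rVert_{\mathrm{row}}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Fluctuations in mean-field models on arbitrary graphs]{Fluctuations of the magnetization in mean-field spin models on arbitrary graphs}
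\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spins with $q$ values and arbitrary weak pair interactions of either sign. We show that the fluctuations are Gaussian as soon as the mean-field free energy has a unique minimizer, grows quadratically around it, and is linearly stable in the maximum norm. Neither convexity nor correlation inequalities nor any geometry are assumed, and metastable states are allowed. The individual couplings only have to be smaller than a constant which does not depend on the number of spins. We obtain a zero-free polydisc, the mean and the covariance up to an error of the size of one coupling, a Berry--Esseen bound and moderate deviations. A conditional version describes each of several coexisting phases. The proof is a maximum principle which compares the partition function in a complex field with the mean-field free energy.
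\end{abstract}

\maketitle

\section{Introduction}

Limit theorems for mean-field spin systems are traditionally proved by Laplace's method. This goes back to \cite{EN} for the Curie--Weiss model and to \cite{EW} for its Potts version. Models with finitely many interacting blocks were treated in \cite{FC}, \cite{KLSS} for two spin values, and by Jalowy, L\"owe and Sambale \cite{JLS} for $q$ values. In each case the magnetization is described by an integral of fixed dimension. A Central Limit Theorem (CLT) follows if the exponent has a unique non-degenerate minimizer and grows quadratically. It is observed in \cite{JLS} that their argument needs nothing beyond this abstract condition.

One expects a condition of this kind to suffice also if the number of blocks grows, or if the complete graph is replaced by any graph of large degree. For the free energy such universality is known \cite{BM}. Results on fluctuations mostly concern the Ising model. They cover Erd\H os--R\'enyi graphs \cite{KLS1}, \cite{KLS2}, inhomogeneous random graphs \cite{BCM}, approximately regular graphs of polynomially large degree \cite{DM}, and a ring of $o(N(\log N)^{-5/2})$ blocks \cite{JLL}. Methods based on convexity or on a small spectral norm \cite{BB}, \cite{EKZ}, \cite{LMY} need no geometry, but they exclude metastable states. Such states are present near every first order transition, for instance in the Potts model with $q\ge3$. They can be handled by contour expansions for Kac potentials on a lattice \cite{LMP}, \cite{GM}, and by polymer expansions for the ferromagnetic Potts model with large $q$ on general graphs \cite{CDF}.

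The aim of this paper is a version of Laplace's method which holds in every dimension, for all pair interactions and without any geometry.

To describe the model, let $V$ be a set of $N$ sites and $q\ge2$. For $\omega\in\{1,\dots,q\}^V$ let $\sigma_i=e_{\omega_i}$ be the corresponding unit vectors of $\IR^q$. Given real $q\times q$ matrices $J_{ij}=J_{ji}^T$ and fields $b_i\in\IR^q$, consider
\[
H(\omega)=-\frac12\sum_{i,j\in V}\ip{\sigma_i}{J_{ij}\sigma_j}-\sum_{i\in V}\ip{b_i}{\sigma_i},\qquad \mu(\omega)\propto e^{-H(\omega)}.
\]
We write $\IP$ and $\IE$ for probability and expectation under $\mu$. The mean-field free energy of a family $p=(p_i)_{i\in V}$ of probability vectors is
\[
\cF(p)=\sum_{i\in V}\sum_{\ell=1}^q p_{i,\ell}\log p_{i,\ell}-\tfrac12\ip{p}{Jp}-\ip bp .
\]

Throughout, $\ip\cdot\cdot$ is bilinear, also for complex vectors. If $h=(h_i)$ has entries in $\IC^q$, then $\norm h_r$ is the $\ell^r$-norm of the Euclidean lengths $|h_i|$. For a block matrix $M$ we put $\row M=\max_i\sum_j\norm{M_{ij}}$, where $\norm\cdot$ is the spectral norm. If $M$ is symmetric, then $\row M$ bounds its operator norms with respect to $\norm\cdot_1$, $\norm\cdot_2$ and $\norm\cdot_\infty$.

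Fluctuations take place in $E=\{x\in\IR^q:\sum_\ell x_\ell=0\}$. For a local minimizer $\nu$ of $\cF$ let $Q_i=\operatorname{diag}(\nu_i)-\nu_i\nu_i^T$, regarded as an operator on $E$, and let $Q=\operatorname{diag}(Q_i)$. Whenever $J$ acts on $E^V$ we mean its compression to this subspace. The Hessian of $\cF$ at $\nu$ is then $Q^{-1}-J$. For $T\subseteq V$ we denote the inverse of its restriction to $E^T$ by
\[
G_T=(Q_T^{-1}-J_T)^{-1}.
\]
Our assumptions involve two parameters $K\ge1$ and $\epsilon>0$.
\begin{enumerate}[({A}1)]
\item \emph{Weak couplings:} $\norm b_\infty\le K$, $\row J\le K$, and $\norm{J_{ij}}\le\epsilon$ for all $i,j$.
\item \emph{Quadratic growth:} there is $\nu$ with $\cF(p)\ge\cF(\nu)+K^{-1}\norm{p-\nu}_2^2$ for all $p$.
\item \emph{Linear stability:} $\row{G_T}\le K$ for all $T\subseteq V$.
\end{enumerate}
Condition (A2) is the abstract condition mentioned above, made uniform in the dimension. It already bounds $G_T$ in the spectral norm, and (A3) asks for the same in the maximum norm. We will see that (A3) is automatic in the standard examples. Our main result is the following.

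\begin{thm}\label{thm:main}
There are $\epsilon_0,\kappa,C>0$, depending only on $q$ and $K$, such that every model which satisfies \textup{(A1)--(A3)} with $\epsilon\le\epsilon_0$ has the following properties.
\begin{enumerate}[\upshape(i)]
\item $\IE e^{\ip z\sigma}\neq0$ for all $z\in(\IC^q)^V$ with $\norm z_\infty\le\kappa$.
\item $\norm{\IE\sigma-\nu}_\infty\le C\epsilon$ and $\row{\Cov(\sigma)-G_V}\le C\epsilon$.
\item For $0\ne f\in E^V$, the variable $W_f=\ip f{\sigma-\IE\sigma}$ satisfies $\IE e^{W_f}\le e^{C\norm f_2^2}$ and
\[
\sup_{x\in\IR}\Big|\IP\big(W_f\le x\sqrt{\Var W_f}\,\big)-\Phi(x)\Big|\le C\,\frac{\norm f_\infty}{\norm f_2},
\]
where $\Phi$ is the standard normal distribution function.
\end{enumerate}
\end{thm}

The essential point is that $\epsilon_0$ does not depend on $N$. For the total magnetization, (iii) gives the rate $N^{-1/2}$. The Gaussian behavior persists on the scale of moderate deviations.

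\begin{thm}\label{thm:MDP}
Consider a sequence of models as in Theorem \ref{thm:main}, with $q$ and $K$ fixed, and vectors $0\neq f_N\in E^V$. If $a_N\to\infty$ and $a_N\norm{f_N}_\infty/\norm{f_N}_2\to0$, then $W_{f_N}/(a_N\sqrt{\Var W_{f_N}})$ satisfies a moderate deviation principle with speed $a_N^2$ and rate function $x^2/2$.
\end{thm}

The next statement covers Kac potentials and, with a single cell, all block models and other dense models.

\begin{prop}\label{prop:cells}
Suppose that $V$ is divided into cells of at most $n$ sites, indexed by points of $\mathbb Z^D$ or of a discrete $D$-dimensional torus. Suppose that $\norm{J_{ij}}\le K/n$, and that $J_{ij}=0$ unless the cells of $i$ and $j$ have distance at most one. Then \textup{(A1)} and \textup{(A2)} imply \textup{(A3)}, with a constant depending only on $q$, $K$ and $D$.
\end{prop}

\begin{rem}
Consider the Potts model $J_{ij}=\beta_{ij}I_q$, $b=0$, with couplings $\beta_{ij}$ of arbitrary signs. Let $\zeta_q=2\frac{q-1}{q-2}\log(q-1)$ and $\zeta_2=2$. The uniform vector $u$ minimizes the Curie--Weiss--Potts free energy at inverse temperature $\zeta_q$, see \cite{EW}. This means $\sum_\ell p_\ell\log(qp_\ell)\ge\frac{\zeta_q}2|p-u|^2$. Hence (A2) holds with $\nu_i=u$ if the largest eigenvalue of $(\beta_{ij})$ is at most $\zeta_q-2/K$, and then $G_V=(q-\beta)^{-1}\otimes I_E$.

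The block Potts model is the case $\beta_{ij}=A_{kl}/N$ for $i$ in block $k$ and $j$ in block $l$. By Proposition \ref{prop:cells}, the bound $4\frac{q-1}q$ required in \cite{JLS} for unequal blocks can be replaced by $\zeta_q$, and $A$ may be any symmetric matrix. For a ring of blocks at high temperature as in \cite{JLL}, Theorem \ref{thm:main} applies once the blocks exceed a constant size, however many there are.
\end{rem}

At low temperatures $\cF$ usually has several minimizers, so that (A2) fails. Since Theorem \ref{thm:main} allows interactions of either sign, a phase can be selected by an additional repulsive term. Fix a partition $V=S_1\cup\dots\cup S_s$ and put
\[
W(p)=\Big(\sum_{i\in S_k}(p_i-\nu_i)\Big)_{k\le s}\in E^s,\qquad W=W(\sigma).
\]
Let $U$ be the map with $(Ux)_i=x_k/\sqrt N$ for $i\in S_k$, so that $W(p)=\sqrt N\,U^T(p-\nu)$.

\begin{thm}\label{thm:phase}
Given $q,K,s$, there are $\epsilon_0,r,C>0$ with the following property. Consider a sequence of models with $N\to\infty$ which satisfy \textup{(A1)} with $\epsilon=\epsilon_N\le\epsilon_0$ and \textup{(A3)}, and which satisfy the inequality in \textup{(A2)} for those $p$ with $|W(p)|\le N/K$. Then there are vectors $w_N$ and matrices $\Xi_N$ with
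\[
|w_N|/N+\norm{\Xi_N-U^TG_VU}\le C(\epsilon_N+1/N)
\]
such that for every $t\in E^s$
\[
\IE\Big[e^{\mathrm i\ip t{W-w_N}/\sqrt N}\,\Big|\,|W|\le rN\Big]-e^{-\frac12\ip t{\Xi_Nt}}\longrightarrow0 .
\]
\end{thm}

As an application, the fluctuations of the Curie--Weiss version of a ferromagnet are universal. Let $B$ be a symmetric $q\times q$ matrix and $b\in\IR^q$. On a $d$-regular graph put $b_i=b$, and $J_{ij}=B/d$ if $i$ and $j$ are adjacent and $J_{ij}=0$ otherwise. Write $m_N=\frac1N\sum_i\sigma_i$ and
\[
\mathsf f(p)=\sum_{\ell=1}^qp_\ell\log p_\ell-\tfrac12\ip p{Bp}-\ip bp .
\]

\begin{thm}\label{thm:regular}
Let $B$ be positive semidefinite on $E$. Let $\nu$ be a global minimizer of $\mathsf f$ whose Hessian on $E$ is positive definite, and let $\Sigma$ be the inverse of this Hessian. Consider any sequence of $d_N$-regular graphs with $d_N\to\infty$.
\begin{enumerate}[\upshape(i)]
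\item If $\nu$ is the only global minimizer, then $\IE m_N=\nu+O(1/d_N)$ and
\[
\sqrt N(m_N-\IE m_N)\Rightarrow\mathcal N(0,\Sigma).
\]
\item Suppose instead that $B$ is positive definite on $E$ and that the second largest adjacency eigenvalue is at most $(1-g)d_N$ for some fixed $g>0$. Then there are $r>0$ and $\nu_N=\nu+O(1/d_N)$ such that, conditionally on $|m_N-\nu|\le r$,
\[
\sqrt N(m_N-\nu_N)\Rightarrow\mathcal N(0,\Sigma).
\]
\end{enumerate}
\end{thm}

\begin{rem}
The degree may diverge arbitrarily slowly. In the situation of (i), Theorem \ref{thm:main} even gives a CLT for every large constant degree $d$, with covariance $\Sigma+O(1/d)$. For the Potts model with $q\ge3$ and $b=0$ all global minimizers are non-degenerate \cite[Section 2]{EW}, so (ii) covers every phase at every temperature. In general one cannot center at $\nu$ itself unless $d_N\gg\sqrt N$, compare \cite{DM}.

We do not treat degenerate minimizers, nor do we determine the weights of coexisting phases. We also do not claim that (A3) is necessary for the CLT.
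\end{rem}

Let us explain the proof. Comparing the partition function with the mean-field free energy produces an error proportional to $N$, which is far too large for fluctuations. We therefore compare the \emph{change} of the partition function under a complex field $h$ with the change predicted by mean-field theory, and we allow an error $\theta\norm h_1$ with a small constant $\theta$. Suppose that this bound fails, and look at the field where it fails most. Removing one spin and using (A2) shows that all effective fields are small there. Maximality also forces the mean-field equations to hold there, with an error of order $\theta^2$ only. By (A3), these equations are incompatible with the slope $\theta$ of the error term. Metastable regions never have to be located or counted.

The induction over subsets of sites is in the spirit of Dobrushin \cite{Do}. The touching argument and the smoothing of the barrier are modeled on the comparison principle for viscosity solutions \cite{CIL}; see \cite{Mo} for Hamilton--Jacobi equations in mean-field models. That zero-free regions yield a CLT is classical \cite{IS}, \cite{LPRS}, and their use for bounding row sums of the covariance is as in \cite{CLV}.

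In Section \ref{sec:barrier} we construct the barrier. Section \ref{sec:max} contains the maximum principle, and in Section \ref{sec:proofs} we deduce the theorems.

\section{A barrier from convex duality}\label{sec:barrier}

In this section and the next we assume (A1)--(A3). The letters $c,C$ denote positive constants which depend only on $q$ and $K$ and may change from line to line. The same holds for constants implicit in $O(\cdot)$.

A local minimizer $\nu$ of $\cF$ has positive entries and satisfies $\nu_{i,\ell}\propto\exp\big((b_i+(J\nu)_i)_\ell\big)$. In particular $\nu_{i,\ell}\ge c_0:=e^{-4K}/q$. In terms of the centered spins $X_i=\sigma_i-\nu_i\in E$ this gives
\begin{equation}\label{eq:centered}
\mu(\omega)\propto e^{\frac12\ip X{JX}}\prod_{i\in V}\nu_{i,\omega_i}.
\end{equation}
From now on $J$ acts on $E^V$. For $y\in E$ and $m\in\Delta_i=\{m\in E:\nu_i+m\ge0\}$ let
\[
\Lambda_i(y)=\log\sum_\ell\nu_{i,\ell}\,e^{\ip y{e_\ell-\nu_i}},\qquad
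I_i(m)=\sum_\ell(\nu_{i,\ell}+m_\ell)\log\frac{\nu_{i,\ell}+m_\ell}{\nu_{i,\ell}} .
\]
These functions are convex conjugates: if $m=\nabla\Lambda_i(y)$, then $y=\nabla I_i(m)$ and $\ip ym=\Lambda_i(y)+I_i(m)$. Both vanish at $0$ together with their gradients, and their Hessians at $0$ are $Q_i$ and $Q_i^{-1}$. Both extend holomorphically, with bounded derivatives, to a complex ball of radius $c$. Pinsker's inequality and $\log(1+x)\le x$ give
\begin{equation}\label{eq:pinsker}
|m|^2\le I_i(m)\le|m|^2/c_0,\qquad\text{hence}\qquad 2\preceq Q_i^{-1}\preceq2/c_0 .
\end{equation}

Moreover,
\begin{equation}\label{eq:F}
\cF(\nu+m)-\cF(\nu)=\sum_{i\in V}I_i(m_i)-\tfrac12\ip m{Jm}.
\end{equation}
Put $\gamma=c_0/(2K)$ and $\Delta_T=\prod_{i\in T}\Delta_i$. Applying (A2) to vectors supported in $T$, we get
\begin{equation}\label{eq:margin}
\tfrac12\ip m{J_Tm}\le(1-2\gamma)\sum_{i\in T}I_i(m_i)\qquad(m\in\Delta_T).
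\end{equation}
In particular $J_T\preceq(1-2\gamma)Q_T^{-1}$, and $c\preceq G_T\preceq C$.

We use half of the margin in \eqref{eq:margin} to define
\[
F_T(m)=(1-\gamma)\sum_{i\in T}I_i(m_i)-\tfrac12\ip m{J_Tm}\ge0\qquad(m\in\Delta_T).
\]
Let $\widehat F_T$ be the supremum of all affine minorants of $F_T$, and set
\begin{equation}\label{eq:Psi}
\Psi_T(x)=\max_{m\in\Delta_T}\Big\{\ip xm-\widehat F_T(m)-\frac\gamma2\norm m_2^2\Big\}\qquad(x\in E^T).
\end{equation}
This is the mean-field free energy in the field $x$, slightly enlarged, and smoothed at its first order transitions. Since $\Psi_T$ is the conjugate of a closed $\gamma$-strongly convex function, it is differentiable. Its gradient is the unique maximizer in \eqref{eq:Psi} and is $\gamma^{-1}$-Lipschitz. Furthermore,
\begin{equation}\label{eq:Psi0}
\Psi_T(0)=0,\qquad\nabla\Psi_T(0)=0,\qquad\Psi_T(x)\ge\max_{m\in\Delta_T}\ip xm-C|T| .
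\end{equation}

We need two more properties. The first says that adding a site increases $\Psi$ by strictly more than the cavity prediction, unless the effective field at that site vanishes. We write $J_{jS}$ and $J_{Sj}$ for the corresponding parts of a row and a column of $J$.

\begin{lem}\label{lem:add}
Let $\epsilon\le\gamma/2$, $j\in T$, $S=T\setminus\{j\}$, $x\in E^T$ and $y=x_j+J_{jS}\nabla\Psi_S(x_S)$. Then
\[
\Psi_T(x)\ge\Psi_S(x_S)+\Lambda_j(y)+\frac\gamma4|\nabla\Lambda_j(y)|^2 .
\]
\end{lem}

\begin{proof}
Let $m=\nabla\Psi_S(x_S)$ and $n=\nabla\Lambda_j(y)$. For fixed $n$, the difference $F_T(\cdot,n)-F_S(\cdot)$ is affine. Hence
\[
\widehat F_T(m,n)\le\widehat F_S(m)+(1-\gamma)I_j(n)-\ip n{J_{jS}m}-\tfrac12\ip n{J_{jj}n}.
\]
Using $(m,n)$ as a competitor in \eqref{eq:Psi}, we obtain
\[
\Psi_T(x)-\Psi_S(x_S)\ge\ip yn-(1-\gamma)I_j(n)-\frac{\gamma+\epsilon}2|n|^2=\Lambda_j(y)+\gamma I_j(n)-\frac{\gamma+\epsilon}2|n|^2 .
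\]
The claim follows from \eqref{eq:pinsker}.
\end{proof}

The second property says that, in the linear regime, $\Psi_T$ grows strictly faster than the Gaussian prediction.

\begin{lem}\label{lem:local}
There are $\rho,c>0$, depending only on $q$ and $K$, such that $\norm{\nabla\Psi_T(x)}_\infty\le\rho$ implies
\[
\ip x{\nabla\Psi_T(x)}\ge\ip x{G_Tx}+c\norm x_2^2 .
\]
\end{lem}

\begin{proof}
Let $m=\nabla\Psi_T(x)$ and take $\rho\le\gamma c_0$, so that $|m_{i,\ell}|\le\gamma\nu_{i,\ell}$. We first show that $F_T$ lies above its tangent plane at $m$. Let $m+d\in\Delta_T$ and $\tilde d=d/(1+\gamma)$. For $t\in[0,1]$ we have, entry by entry,
\[
0\le\nu+m+td\le(1+\gamma)(\nu+t\tilde d).
\]
Thus $\tilde d\in\Delta_T$, and Taylor's formula gives
\[
I_i(m_i+d_i)-I_i(m_i)-\ip{\nabla I_i(m_i)}{d_i}=\int_0^1\sum_\ell\frac{(1-t)\,d_{i,\ell}^2}{\nu_{i,\ell}+m_{i,\ell}+td_{i,\ell}}\,dt\ge(1+\gamma)I_i(\tilde d_i).
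\]
Together with \eqref{eq:margin} for $\tilde d$, this yields
\[
F_T(m+d)-F_T(m)-\ip{\nabla F_T(m)}d\ge\big[(1-\gamma)(1+\gamma)-(1+\gamma)^2(1-2\gamma)\big]\sum_{i\in T}I_i(\tilde d_i)\ge0 .
\]

Consequently $\widehat F_T(m)=F_T(m)$. As $\widehat F_T\le F_T$, the point $m$ remains a maximizer in \eqref{eq:Psi} when $\widehat F_T$ is replaced by $F_T$. It is an interior point of $\Delta_T$, so
\[
x=\nabla F_T(m)+\gamma m=Lm+R,\qquad L=(1-\gamma)Q_T^{-1}+\gamma-J_T,\qquad|R_i|\le C|m_i|^2 .
\]
By \eqref{eq:pinsker} and \eqref{eq:margin} we have $\gamma\preceq L\preceq G_T^{-1}-\gamma$. Therefore $L^{-1}\succeq G_T+\gamma G_T^2\succeq G_T+c$. Also $\norm R_2\le C\rho\norm m_2\le C\rho\norm x_2$. It follows that
\[
\ip xm=\ip x{L^{-1}x}-\ip x{L^{-1}R}\ge\ip x{G_Tx}+(c-C\rho)\norm x_2^2,
\]
and it remains to choose $\rho$ small.
\end{proof}

\section{Bounding the partition function}\label{sec:max}

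Let $E_\IC$ be the complexification of $E$. For $T\subseteq V$ and $\xi\in E_\IC^T$ define the entire function
\[
Z_T(\xi)=\sum_{\omega\in\{1,\dots,q\}^T}\exp\Big[\tfrac12\ip X{J_TX}+\ip\xi X\Big]\prod_{i\in T}\nu_{i,\omega_i},
\]
with $Z_\emptyset=1$. Vectors indexed by a larger set are restricted without further notice. For $j\in T$ and $S=T\setminus\{j\}$, summing over the spin at $j$ gives
\begin{equation}\label{eq:cavity}
Z_T(\xi)=\sum_\ell\nu_{j,\ell}\,e^{\ip{\xi_j}{s_\ell}}\,\psi(s_\ell),\qquad\psi(w):=e^{\frac12\ip w{J_{jj}w}}Z_S(\xi+J_{Sj}w),
\end{equation}
where $s_\ell=e_\ell-\nu_j$ satisfies $|s_\ell|<2$. By (A1),
\begin{equation}\label{eq:column}
\norm{J_{Sj}w}_1\le K|w|,\qquad\norm{J_{Sj}w}_2^2\le K\epsilon|w|^2\qquad(w\in E_\IC).
\end{equation}

The mean-field equation at $j$ holds whenever $\log\psi$ is almost affine.

\begin{lem}\label{lem:cavity}
There is $c_1>0$, depending only on $q$ and $K$, with the following property. Suppose that on the complex ball $|w|\le2$ the function $\psi$ has no zeros and $\norm{\nabla^2\log\psi}\le\eta\le c_1$. Suppose also that $a=\nabla\log\psi(0)$ satisfies $|\xi_j+a|\le c_1$. Then $Z_T(\xi)\ne0$, and $M=\nabla\log Z_T(\xi)$ satisfies
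\[
(J_TM)_j=a+O(\eta),\qquad M_j=\nabla\Lambda_j\big(\xi_j+(J_TM)_j\big)+O(\eta).
\]
\end{lem}

\begin{proof}
We have $\psi(s_\ell)=\psi(0)e^{\ip a{s_\ell}}(1+O(\eta))$. If $c_1$ is small, then \eqref{eq:cavity} shows that $Z_T(\xi)\neq0$. Moreover, the complex weights $p_\ell=\nu_{j,\ell}e^{\ip{\xi_j}{s_\ell}}\psi(s_\ell)/Z_T(\xi)$ are bounded and sum to one. Differentiating \eqref{eq:cavity} gives
\[
M_j=\sum_\ell p_\ell s_\ell=\nabla\Lambda_j(\xi_j+a)+O(\eta),\qquad(J_TM)_j=\sum_\ell p_\ell\nabla\log\psi(s_\ell)=a+O(\eta),
\]
and the claim follows.
\end{proof}

For $\theta>0$ and $h\in E_\IC^T$ define the barrier
\[
\cB_T(h)=\Psi_T(\re h)+\tfrac12\norm{\im h}_2^2+\theta\norm h_1,
\]
and let $g_T(h)=\nabla\Psi_T(\re h)-\mathrm i\im h$. Since $\nabla\Psi_T$ is $\gamma^{-1}$-Lipschitz, for all $h,k\in E_\IC^T$
\begin{equation}\label{eq:semi}
\cB_T(h+k)\le\cB_T(h)+\re\ip{g_T(h)}k+\frac1{2\gamma}\norm k_2^2+\theta\norm k_1 .
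\end{equation}
The following estimate is the heart of the paper.

\begin{prop}\label{prop:key}
There is $\theta_0>0$, depending only on $q$ and $K$, with the following property. Let $0<\theta\le\theta_0$, $\epsilon\le\theta^2$ and $z\in E_\IC^V$ with $\norm z_\infty\le\theta^2$. Then for all $T\subseteq V$ we have $Z_T(z)\ne0$ and
\begin{equation}\label{eq:key}
|Z_T(z+h)|\le|Z_T(z)|\,e^{\cB_T(h)}\qquad\text{for all }h\in E_\IC^T.
\end{equation}
\end{prop}

\begin{proof}
We fix $z$ and use induction on $|T|$, the case $T=\emptyset$ being trivial. No constant in this proof depends on $\theta$ or $T$, and $\theta$ is assumed to be small compared with all of them.

Let $j\in T$, $S=T\setminus\{j\}$ and $h\in E_\IC^T$. Let $\psi$ be the function in \eqref{eq:cavity} for $\xi=z+h$. Put $v=J_{jS}\,g_S(h)$ and define an entire function $\phi$ by
\begin{equation}\label{eq:phi}
\psi(w)=|Z_S(z)|\,e^{\cB_S(h)+\ip vw}\,\phi(w).
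\end{equation}
The induction hypothesis, \eqref{eq:semi} and \eqref{eq:column} give
\begin{equation}\label{eq:growth}
|\phi(w)|\le\exp\big(C\theta|w|+C\theta^2|w|^2\big)\qquad(w\in E_\IC).
\end{equation}
So $\phi$ is bounded by a constant on the ball $|w|\le1/\theta$. By Cauchy's estimates,
\begin{equation}\label{eq:cauchy}
|\nabla\phi(w)|\le C\theta,\qquad\norm{\nabla^2\phi(w)}\le C\theta^2\qquad(|w|\le2).
\end{equation}

\emph{Step 1: the normalization.} For $h=0$ we have $v=0$, $\cB_S(h)=0$ and $|\phi(0)|=1$. Then \eqref{eq:cauchy} gives $\psi(s_\ell)=Z_S(z)(1+O(\theta))$. By \eqref{eq:cavity},
\begin{equation}\label{eq:ratio}
Z_T(z)=Z_S(z)\,(1+O(\theta))\ne0 .
\end{equation}

Now suppose that \eqref{eq:key} fails, so that
\[
D(h)=\log|Z_T(z+h)|-\log|Z_T(z)|-\cB_T(h)
\]
takes a positive value. The function $D$ is upper semicontinuous. By \eqref{eq:Psi0}, $D(h)+\theta\norm h_1$ is bounded from above, and $D(0)=0$. Hence $D$ attains a positive maximum at some $h\ne0$. We fix this $h$ and write $x=\re h$ and $M=\nabla\log Z_T(z+h)$.

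\emph{Step 2: all effective fields are small.} For $j\in T$ let $y=x_j+\re v=x_j+J_{jS}\nabla\Psi_S(x_S)$. By \eqref{eq:cavity}, \eqref{eq:phi} and \eqref{eq:ratio},
\[
|Z_T(z+h)|\le|Z_T(z)|\,e^{\cB_S(h)+\Lambda_j(y)+C\theta}\max_\ell|\phi(s_\ell)| .
\]
On the other hand, Lemma \ref{lem:add} gives
\[
\cB_T(h)\ge\cB_S(h)+\Lambda_j(y)+\frac\gamma4|\nabla\Lambda_j(y)|^2+\frac12|\im h_j|^2 .
\]
Since $D(h)>0$, we conclude that
\[
1<\exp\Big[C\theta-\frac\gamma4|\nabla\Lambda_j(y)|^2-\frac12|\im h_j|^2\Big]\max_\ell|\phi(s_\ell)| .
\]
By \eqref{eq:growth} the last maximum is at most $e^{C\theta}$. Therefore
\begin{equation}\label{eq:small}
|\nabla\Lambda_j(y)|\le C\sqrt\theta,\qquad|\im h_j|\le C\sqrt\theta,\qquad\max_\ell|\phi(s_\ell)|\ge e^{-C\theta}.
\end{equation}
The first bound and $y=\nabla I_j(\nabla\Lambda_j(y))$ imply $|y|\le C\sqrt\theta$. The second bound holds for every $j\in T$, so $\im v=-J_{jS}\im h=O(\sqrt\theta)$. Altogether,
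\begin{equation}\label{eq:field}
|z_j+h_j+v|\le C\sqrt\theta .
\end{equation}

\emph{Step 3: the mean-field equations.} The third bound in \eqref{eq:small} and \eqref{eq:cauchy} show that $|\phi|\ge1/2$ on the ball $|w|\le2$. Using \eqref{eq:cauchy} again, on this ball
\[
\nabla\log\psi=v+O(\theta),\qquad\norm{\nabla^2\log\psi}\le C\theta^2 .
\]
In view of \eqref{eq:field}, Lemma \ref{lem:cavity} applies with $\eta=C\theta^2$. With $Y_j=z_j+h_j+(J_TM)_j$ it yields, for every $j\in T$,
\[
|Y_j|\le C\sqrt\theta,\qquad M_j=\nabla\Lambda_j(Y_j)+O(\theta^2)=Q_jY_j+O(|Y_j|^2+\theta^2).
\]
In particular $\norm M_\infty\le C\sqrt\theta$ and $|Y_j|\le C(|M_j|+\theta^2)$. Since $|z_j|\le\theta^2$, we arrive at
\[
G_T^{-1}M=h+R,\qquad|R_j|\le C(|M_j|^2+\theta^2).
\]
Let $u=G_Th$. By (A3) we have $\norm{M-u}_\infty\le K\norm R_\infty\le C\theta$. Hence $\norm u_\infty\le C\sqrt\theta$ and $|R_j|\le C(|u_j|^2+\theta^2)$. Using (A3) once more,
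\[
|\ip Ru|\le C\sqrt\theta\,\norm u_2^2+C\theta^2\norm u_1\le C\sqrt\theta\,\norm h_2^2+C\theta^2\norm h_1 .
\]
Now $\ip Mh=\ip h{G_Th}+\ip Ru$, and $\re\ip h{G_Th}\le\ip x{G_Tx}$ because $G_T$ is positive definite. Thus
\begin{equation}\label{eq:upper}
\re\ip Mh\le\ip x{G_Tx}+C\sqrt\theta\,\norm h_2^2+C\theta^2\norm h_1 .
\end{equation}

\emph{Step 4: the contradiction.} For all $k$ we have $D(h+k)\le D(h)$. Inserting \eqref{eq:semi} and letting $k\to0$ along rays, we get $\re\ip{M-g_T(h)}k\le\theta\norm k_1$ for all $k$. This means $\norm{M-g_T(h)}_\infty\le\theta$. Therefore $\norm{\nabla\Psi_T(x)}_\infty\le C\sqrt\theta$, and Lemma \ref{lem:local} applies. The derivative of $t\mapsto D(th)$ vanishes at $t=1$, so
\[
\re\ip Mh=\ip x{\nabla\Psi_T(x)}+\norm{\im h}_2^2+\theta\norm h_1\ge\ip x{G_Tx}+c\norm h_2^2+\theta\norm h_1 .
\]
Since $h\ne0$, this contradicts \eqref{eq:upper} for small $\theta$.
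\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main} and Theorem \ref{thm:MDP}]
Fix a small $\theta\le\theta_0$, depending only on $q$ and $K$. Put $\kappa=\theta^2$ and let $\epsilon_0\le\kappa/8$ be sufficiently small. By \eqref{eq:centered}, $\IE e^{\ip z\sigma}=e^{\ip z\nu}Z_V(z')/Z_V(0)$, where $z'$ is the projection of $z$ onto $E_\IC^V$. So (i) follows from Proposition \ref{prop:key}.

Let $L_T=\log Z_T$ on the polydisc $\norm z_\infty\le\kappa$. Letting $h\to0$ in \eqref{eq:key} gives
\begin{equation}\label{eq:grad}
\norm{\nabla L_T(z)}_\infty\le\theta .
\end{equation}
We use Cauchy's estimate in the following form. Let a holomorphic map be bounded by $A$ in $\norm\cdot_\infty$ on a polydisc of radius $r$. On the polydisc of radius $r/2$, its derivative in any direction $k$ with $\norm k_\infty\le1$ is bounded by $2A/r$. Choosing the phases of $k$ suitably, we see that its Jacobian has row norm at most $CA/r$ there. In particular,
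\begin{equation}\label{eq:hess}
\row{\nabla^2L_T(z)}\le C\qquad(\norm z_\infty\le\kappa/2).
\end{equation}

To prove (ii), let $\norm z_\infty\le\kappa/4$, $j\in V$ and $M(z)=\nabla L_V(z)$. We apply Lemma \ref{lem:cavity} with $T=V$ and $\xi=z$. For $|w|\le2$ the point $z+J_{Sj}w$ lies in the polydisc of radius $\kappa/2$. Hence \eqref{eq:column} and \eqref{eq:hess} give $\norm{\nabla^2\log\psi}\le C\epsilon$, while \eqref{eq:grad} gives $|z_j+a|\le\kappa+K\theta\le c_1$. It follows that
\begin{equation}\label{eq:MF}
M_j(z)=\nabla\Lambda_j\big(z_j+(JM(z))_j\big)+\mathcal E_j(z),
\end{equation}
where $\mathcal E$ is holomorphic and $\norm{\mathcal E(z)}_\infty\le C\epsilon$.

At $z=0$, linearizing \eqref{eq:MF} and using (A3), we find $\norm{M(0)}_\infty\le C_1\norm{M(0)}_\infty^2+C\epsilon$. Here $C_1$ does not depend on $\theta$, so we may assume $C_1\theta\le1/2$. By \eqref{eq:grad}, $\IE\sigma-\nu=M(0)$ is then bounded by $C\epsilon$.

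Next we differentiate \eqref{eq:MF} at $0$. The Jacobian of $M$ at $0$ is $\Cov(\sigma)$, and that of $\mathcal E$ has row norm $O(\epsilon)$. Moreover $\nabla^2\Lambda_j((JM(0))_j)=Q_j+O(\epsilon)$. With \eqref{eq:hess} we obtain
\[
\row{\Cov(\sigma)-Q\big(1+J\Cov(\sigma)\big)}\le C\epsilon .
\]
Multiplication by $G_VQ^{-1}$ completes the proof of (ii).

We turn to (iii). Write $f=f'+f''$, where $f'$ contains the entries of length at most $\kappa/2$. Then $\log\IE e^{W_{f'}}\le C\norm f_2^2$ by \eqref{eq:hess}, and $|W_{f''}|\le2\norm{f''}_1\le4\norm f_2^2/\kappa$. This proves the bound on $\IE e^{W_f}$.

By (ii) and $G_V\succeq c$ we have $\Var W_f\ge c\norm f_2^2$. The second derivative of $t\mapsto L_V(tf)$ is at most $C\norm f_2^2$ in modulus for complex $|t|\le\kappa/(2\norm f_\infty)$. On half of this disc, the third derivative is therefore at most $C\norm f_2^2\norm f_\infty$. With $\delta=\norm f_\infty/\norm f_2$ we get
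\begin{equation}\label{eq:mgf}
\log\IE\exp\Big[t\,W_f/\sqrt{\Var W_f}\Big]=\frac{t^2}2+O(\delta|t|^3)\qquad(t\in\IC,\ |t|\le c/\delta).
\end{equation}
After decreasing $c$, the characteristic function of $W_f/\sqrt{\Var W_f}$ thus differs from $e^{-t^2/2}$ by at most $C\delta|t|^3e^{-t^2/4}$ for real $|t|\le c/\delta$. Esseen's smoothing inequality \cite[Section XVI.3]{Fe} gives the Berry--Esseen bound.

Finally, Theorem \ref{thm:MDP} follows from \eqref{eq:mgf}, evaluated at $a_Nt$ for fixed real $t$, and the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cells}]
Constants may now depend on $D$. The derivation of \eqref{eq:margin} did not use (A3), so the spectrum of $L=Q_T^{-1}-J_T$ lies in an interval $[c,C_2]$. In the series $G_T=C_2^{-1}\sum_{k\ge0}(1-L/C_2)^k$, the $k$-th power has spectral norm at most $(1-c/C_2)^k$, and it does not connect cells at distance larger than $k$. Hence the part of $G_T$ between two cells at distance $r$ has spectral norm at most $Ce^{-cr}$.

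The part of $J$ between one site and one cell has spectral norm at most $K/\sqrt n$. Therefore $\norm{(J_TG_TJ_T)_{ij}}\le Cn^{-1}e^{-cr}$ if the cells of $i$ and $j$ have distance $r$. Summing over $j$ gives $\row{J_TG_TJ_T}\le C$. The claim follows from
\[
G_T=Q_T+Q_TJ_TQ_T+Q_TJ_TG_TJ_TQ_T .\qedhere
\]
\end{proof}

For Theorem \ref{thm:phase} we first select the phase by a penalty. We then remove the penalty by a Hubbard--Stratonovich transform of fixed dimension, as in \cite{EW}, \cite{JLS}.

\begin{proof}[Proof of Theorem \ref{thm:phase}]
Constants may now depend on $s$. The assumptions imply that $\nu$ is a local minimizer of $\cF$, that \eqref{eq:F} holds, and that all $G_T$ are positive definite. Let $\lambda=6K^3$, and let $\tilde\mu$ be the Gibbs measure for $H+\frac\lambda{2N}|W|^2$. It has the interaction $J-\lambda UU^T$ and, up to an additive constant, the free energy $\cF(p)+\frac\lambda{2N}|W(p)|^2$.

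We check that Theorem \ref{thm:main} applies to $\tilde\mu$, with a larger constant in place of $K$. Condition (A1) holds with couplings of size at most $C\epsilon'$, where $\epsilon'=\epsilon_N+1/N$. Condition (A2) is clear for $|W(p)|\le N/K$. For all other $p$, we use \eqref{eq:F} and $\norm{p-\nu}_2^2\le2N$ to get
\[
\cF(p)-\cF(\nu)+\frac\lambda{2N}|W(p)|^2\ge-KN+3KN\ge\norm{p-\nu}_2^2 .
\]
For (A3), let $U_T$ consist of the rows of $U$ indexed by $T$. The inverse Hessians of the penalized model are
\[
\tilde G_T=G_T-G_TU_T\big(\lambda^{-1}+U_T^TG_TU_T\big)^{-1}U_T^TG_T .
\]
The inverse in the middle has spectral norm at most $\lambda$. Hence $\row{\tilde G_T}\le K+\lambda K^2$.

Let $\mathcal Z$ be a standard Gaussian vector in $E^s$, independent of the spins, and put $Y=\lambda W/N+\sqrt{\lambda/N}\,\mathcal Z$. Under $\mu$, the joint density of $(\omega,Y)$ at $(\omega,x)$ is proportional to $\tilde\mu(\omega)\exp\big(\ip xW-\frac N{2\lambda}|x|^2\big)$. So $Y$ has a density proportional to $e^{-N\varphi}$, where
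\[
\varphi(x)=\frac{|x|^2}{2\lambda}-\frac1N\log\IE_{\tilde\mu}\,e^{\ip xW}.
\]
By \eqref{eq:grad} and Cauchy's estimates, the derivatives of $\varphi$ up to order three are bounded in a fixed ball around $0$. Put $\Xi=U^TG_VU$, so that $U^T\tilde G_VU=\Xi(1+\lambda\Xi)^{-1}$. Theorem \ref{thm:main}(ii) gives
\[
\nabla\varphi(0)=O(\epsilon'),\qquad\nabla^2\varphi(0)=\lambda^{-1}(1+\lambda\Xi)^{-1}+O(\epsilon').
\]
For small $\epsilon_0$ and large $N$, the function $\varphi$ is therefore uniformly convex on a ball $|x|\le r_1$ of fixed radius, and its minimizer there satisfies $x^*=O(\epsilon')$. By Laplace's method, given $\Omega_1=\{|Y|\le r_1\}$, the law of $\sqrt N(Y-x^*)$ is within $o(1)$ in total variation of $\mathcal N(0,\nabla^2\varphi(x^*)^{-1})$.

Let $r=r_1/(2\lambda)$, $\Omega_2=\{|W|\le rN\}$ and $w_N=Nx^*/\lambda$. The definition of $Y$ shows that $\IP(\Omega_1\mid\Omega_2)\to1$. Conversely, given $Y=x$ with $|x|\le r_1$, the vector $W$ has mean $N(x/\lambda-\nabla\varphi(x))$ and variance $O(N)$. At $x=x^*$ this mean equals $w_N=O(\epsilon'N)$. By Chebyshev's inequality, $\IP(\Omega_2\mid\Omega_1)\to1$ if $\epsilon_0$ is small. We may thus condition on $\Omega_2$ instead of $\Omega_1$.

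Given $\Omega_2$, the two summands in
\[
\sqrt N(Y-x^*)=\lambda\,\frac{W-w_N}{\sqrt N}+\sqrt\lambda\,\mathcal Z
\]
are independent. Dividing the characteristic functions proves the claim with
\[
\Xi_N=\lambda^{-2}\big(\nabla^2\varphi(x^*)^{-1}-\lambda\big)=\Xi+O(\epsilon').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Constants may now depend on $B$, $b$ and $g$. We verify the assumptions with $\nu_i=\nu$ for all $i$. Condition (A1) holds with $\epsilon=\norm B/d_N$.

Let $P$ be the adjacency matrix divided by $d_N$, and write $Q$ for the common value of the $Q_i$. On $E$ we have $0\preceq B\prec Q^{-1}$, so $\alpha=\norm{Q^{1/2}BQ^{1/2}}<1$. Hence
\[
G_T=\sum_{k\ge0}P_T^k\otimes(QB)^kQ,\qquad\row{G_T}\le\sum_{k\ge0}\alpha^k,
\]
which is (A3). As $P$ has row sums one, the same series shows $U^TG_VU=(Q^{-1}-B)^{-1}=\Sigma$ for the trivial partition.

It remains to consider (A2). We have
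\begin{equation}\label{eq:dirichlet}
\cF(p)=\sum_i\mathsf f(p_i)+\frac14\sum_{i,j}P_{ij}\ip{p_i-p_j}{B(p_i-p_j)},
\end{equation}
and the second sum is non-negative. In case (i), compactness gives $\mathsf f(p_i)-\mathsf f(\nu)\ge c|p_i-\nu|^2$ on the whole simplex. Thus (A2) holds, and the claim follows from Theorem \ref{thm:main} and the Cram\'er--Wold device.

In case (ii), choose $\rho>0$ such that the same quadratic bound holds for $|p_i-\nu|\le2\rho$. Let $\bar p=\frac1N\sum_ip_i$ and suppose that $|\bar p-\nu|\le\rho$. By the spectral gap, the second sum in \eqref{eq:dirichlet} is at least $c\sum_i|p_i-\bar p|^2$. At each site with $|p_i-\nu|>2\rho$ we have $\mathsf f(p_i)\ge\mathsf f(\nu)$ and $|p_i-\bar p|\ge|p_i-\nu|/2$. Therefore $\cF(p)-\cF(\nu)\ge c\norm{p-\nu}_2^2$ for all such $p$. Theorem \ref{thm:phase} with $s=1$ now gives the claim, with $\nu_N=\nu+w_N/N$.
\end{proof}

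\end{document}
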